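\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\medskip}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\B{{\cal B}}
\def\Clim{\mathop{\hbox{\rm UC-lim}}}
\def\Re{\mathop{\rm Re}}
\let\eps=\varepsilon
\begin{document}
\title{Intersective polynomials\\ and multiple recurrence without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_1,\ldots,T_r$ be invertible measure preserving transformations of a
probability space, not assumed to commute, and let $p_1,\ldots,p_r$ be
integer-valued polynomials on $\Z^m$. We ask whether every set $A$ of positive
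measure satisfies $\mu(A\cap T_1^{-p_1(n)}A\cap\ldots\cap T_r^{-p_r(n)}A)>0$
for some $n$. We prove that this holds for all bundles of nilsystems
$T_1,\ldots,T_r$ exactly when the polynomials are jointly intersective. We then
show that this criterion breaks down for inverse limits of such bundles. There
are two transformations $T,S$, all of whose ergodic components are rotations,
and a set $A$ of positive measure such that
$\mu(A\cap T^{-n}A\cap T^{-2n}A\cap S^{-n}A)=0$ for every $n\ne0$. Hence the
recurrence theorem of Frantzikinakis and Sclosa for systems of finite order is
false without commutativity, which answers the general form of a question they
raised. The obstruction comes from the compensator of a Poisson process.
\end{abstract}

%=====================================================
\section{Introduction}

A polynomial $p\in\Q[n_1,\ldots,n_m]$ is {\it integral\/} if
$p(\Z^m)\subseteq\Z$. Integral polynomials $p_1,\ldots,p_r$ are {\it jointly
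intersective\/} if they have a common zero modulo every positive integer. We
write $\Clim_n a_n$ for the limit of the averages of $(a_n)_{n\in\Z^m}$, provided
that it exists along every F{\o}lner sequence. All probability spaces below are
standard, and all transformations are invertible and measure preserving.

Bergelson, Leibman and Lesigne \cite{BLL} extended the polynomial Szemer\'edi
theorem of \cite{BL1} by proving that, for jointly intersective
$p_1,\ldots,p_r$ and any set $A$ with $\mu(A)>0$,
\begin{equation}\label{f-rec}
\Clim_n\mu\bigl(A\cap T_1^{-p_1(n)}A\cap\ldots\cap T_r^{-p_r(n)}A\bigr)>0
\end{equation}
whenever $T_1=\ldots=T_r$. They conjectured the same for commuting
transformations. For polynomials of one variable, this was proved by
Frantzikinakis and Kuca \cite{FK} when $r=2$, and by Frantzikinakis and Sclosa
\cite{FS} when the polynomials are pairwise independent.

Both \cite{BLL} and \cite{FS} first reduce to transformations of finite order.
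Here $T$ is {\it of order $s$\/} if its Host--Kra factor ${\cal Z}_s(T)$ is the
whole $\sigma$-algebra, so that its ergodic components are inverse limits of
$s$-step nilsystems (\cite{HK}). The core of \cite{FS} is a proof of
(\ref{f-rec}) for commuting transformations of finite order and arbitrary jointly
intersective polynomials of one variable. The authors point out in
\cite[Section~2.1]{FS} that they do not know whether this result is true without
commutativity. They single out the case $r=2$, $p_1(n)=p_2(n)=n$ as their
Problem~1.

For general non-commuting transformations multiple recurrence is known to fail.
Furstenberg \cite{Fu} gave an example, and Bergelson and Leibman \cite{BL2} found
one for every finitely generated solvable group of exponential growth. There are
also zero entropy counterexamples to convergence or recurrence, due to Huang, Shao
and Ye, to Austin \cite{Au}, and to Ryzhikov. None of the examples known to us is
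distal, so they say nothing about the question in \cite{FS}. In this paper we show
that the answer depends on whether the nilmanifolds involved have finite
dimension.

A {\it nilsystem\/} is a translation by an element $a\in G$ of a compact
nilmanifold $Y=G/\Gamma$ with its Haar measure $m_Y$. We call $T$ a {\it bundle of
nilsystems\/} if it is isomorphic to a countable disjoint union of maps
\begin{equation}\label{f-bun}
U\times Y\longrightarrow U\times Y,\qquad (u,y)\mapsto(u,a(u)y).
\end{equation}
In each of them $U$ is a standard finite measure space, $Y=G/\Gamma$ is a
nilmanifold, and $a\colon U\to G$ is a Borel map such that $a(u)$ is ergodic on
$Y$ for a.e.\ $u$. For such transformations commutativity plays no role.

\begin{theorem}\label{Th}
For integral polynomials $p_1,\ldots,p_r$ on $\Z^m$ the following are equivalent.\\
{\rm(i)} The polynomials are jointly intersective.\\
{\rm(ii)} For any bundles of nilsystems $T_1,\ldots,T_r$ acting on one probability
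space $(X,\B,\mu)$, and any $A\in\B$ with $\mu(A)>0$, there is $n\in\Z^m$ such that
$\mu\bigl(A\cap T_1^{-p_1(n)}A\cap\ldots\cap T_r^{-p_r(n)}A\bigr)>0$.\\
{\rm(iii)} For any such $T_1,\ldots,T_r$ and $A$, inequality {\rm(\ref{f-rec})}
holds.
\end{theorem}

\begin{remark}
No relation between the $T_i$ is required. For instance, each of them may be
obtained from the map $(x,y)\mapsto(x,y+x)$ of the two-dimensional torus by
conjugating it with its own, arbitrary, measure preserving bijection.
\end{remark}

Evidently (iii) implies (ii), and (ii) applied to the rotation of $\Z/k\Z$ and
$A=\{0\}$ gives (i). The remaining implication follows by integrating the next
statement over $A$.

\begin{theorem}\label{ThP}
Let $p_1,\ldots,p_r$ be jointly intersective, let $T_1,\ldots,T_r$ be bundles of
nilsystems on $(X,\B,\mu)$, and let $A\in\B$. Then
$\Clim_n\prod_{i=1}^r1_A\circ T_i^{p_i(n)}$ exists in $L^1(\mu)$ and is positive
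almost everywhere on $A$.
\end{theorem}

For one transformation, recurrence passes to inverse limits by a short martingale
argument (\cite[Lemma~2.1]{BLL}). One might therefore expect Theorem~\ref{Th} to
hold for all transformations of finite order. Our main result is that it does not,
even for order~$1$. Let $\T=\R/\Z$, and let $W$ be the transformation
$$
W(\omega,\theta,t)=(\omega,\theta,t+\theta)
\qquad\hbox{of }[0,1]\times\T^{\N}\times\T^{\N}
$$
with the product of the Lebesgue measures. Its ergodic components are rotations,
so it has order $1$. Keeping only finitely many coordinates of $t$ exhibits $W$ as
an inverse limit of bundles of torus rotations.

\begin{theorem}\label{ThC}
There exist a probability space $(X,\B,\mu)$, transformations $T$ and $S$ of it,
both isomorphic to $W$, and a set $A\in\B$ with $\mu(A)>0$ such that
$$
\mu\bigl(A\cap T^{-n}A\cap T^{-2n}A\cap S^{-n}A\bigr)=0
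\qquad\hbox{for all } n\in\Z\setminus\{0\}.
$$
\end{theorem}

\begin{corollary}\label{Cor}
Let $p_1,\ldots,p_r$, $r\ge3$, be integral polynomials on $\Z^m$ such that
$p_1,p_2,p_3$ are nonconstant and proportional. Then there are transformations
$T_1,\ldots,T_r$ of order $1$ and a set $A$ with $\mu(A)>0$ such that
$$
\mu\bigl(A\cap T_1^{-p_1(n)}A\cap\ldots\cap T_r^{-p_r(n)}A\bigr)=0
\qquad\hbox{whenever } p_1(n)\neq0 .
$$
In particular, the limit in {\rm(\ref{f-rec})} is zero.
\end{corollary}

Thus commutativity cannot be removed from the finite order theorem of \cite{FS}
for any $r\ge3$, even when all the polynomials equal $n$. We should also say what
is not proved here. We do not settle the case $r=2$, which is Problem~1 of
\cite{FS}, and we show in Section~\ref{S-Misc} that our method cannot. Nor do we
prove the conjecture of \cite{BLL} or its analogue for nilpotent groups.

Section~\ref{S-Nil} contains the proof of Theorem~\ref{ThP}. In
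Section~\ref{S-Poi} we give a criterion for the failure of multiple recurrence in
Poisson suspensions. In Section~\ref{S-Ex} we construct two maps that satisfy it,
and deduce Theorem~\ref{ThC} and Corollary~\ref{Cor}. Section~\ref{S-Misc} collects
some remarks and open questions.

%=====================================================
\section{Multiple recurrence and polynomial orbits in bundles of nilmanifolds}
\label{S-Nil}

We adapt the density point argument of \cite[Lemma~2.2]{BLL}, applying it to one
point of $X$ at a time. The idea of treating the nil-structure of each orbit
separately, when the transformations do not commute, goes back to Chu and
Frantzikinakis \cite{CF}.

We use three known facts about a nilmanifold $Y=G/\Gamma$. In the first two,
$y\in Y$ and $g(n)=a_1^{p_1(n)}\ldots a_r^{p_r(n)}$, where $a_i\in G$ and the $p_i$
are integral polynomials on $\Z^m$.

\smallskip\noindent
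(A) (\cite{L2}) There are a connected closed subgroup $H$ of $G$ and a subgroup
$\Lambda$ of finite index in $\Z^m$ such that, on each coset of $\Lambda$, the
sequence $g(n)y$ takes values in a closed orbit of $H$ and is well distributed for
the Haar measure of that orbit.

\smallskip\noindent
(B) (\cite[Proposition~2.3]{BLL}) If $p_1,\ldots,p_r$ are jointly intersective,
then $y$ belongs to the closure of $\{g(n)y:n\in\Z^m\}$.

\smallskip\noindent
(C) (\cite[Chapter~11]{HK}) Every eigenfunction of an ergodic nilsystem agrees a.e.\
with a continuous function.

\smallskip
By (A), the sequence $g(n)y$ has a limit distribution, which is an average of
finitely many Haar measures. Under the assumption of (B), one of these is the Haar
measure of the orbit $Hy$.

\begin{lemma}\label{P-ac}
Let $a\in G$ be ergodic on $Y$, and let $p$ be a nonconstant integral polynomial on
$\Z^m$. For $m_Y$-a.e.\ $y$, the limit distribution of $a^{p(n)}y$ is absolutely
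continuous with respect to $m_Y$.
\end{lemma}

\begin{proof}
A continuous eigenfunction whose eigenvalue is a root of unity takes finitely many
values, so it is constant on the connected components of $Y$. Let $f\in C(Y)$ have
integral zero on every component. By (C), the spectral measure of $f$ has no atoms
at rational points. The spectral theorem and Weyl's equidistribution theorem then
give $\Clim_nf\circ a^{p(n)}=0$ in $L^2(m_Y)$. By (A) this limit also exists at
every point, so it vanishes a.e.

Apply this to a countable set of such $f$ that is dense in the uniform norm. For
a.e.\ $y$, the limit distribution annihilates all of them. Hence its restriction to
each component is a multiple of the Haar measure.
\end{proof}

We fix a Riemannian metric on each nilmanifold and understand density points in the
sense of Lebesgue. In dimension zero, the density points of a set are its elements.

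\begin{lemma}\label{P-dens}
Let $Y_i=G_i/\Gamma_i$, $i=1,\ldots,r$, be nilmanifolds, let $H$ be a connected
closed subgroup of $G_1\times\ldots\times G_r$, and let $\bar y=(y_1,\ldots,y_r)$
have a closed orbit $D=H\bar y$ with Haar measure $m_D$. Assume that each
projection $\pi_i\colon D\to Y_i$ sends $m_D$ to an absolutely continuous measure.
If $y_i$ is a density point of a Borel set $B_i\subseteq Y_i$ for every $i$, then
$m_D(B_1\times\ldots\times B_r)>0$.
\end{lemma}

\begin{proof}
The orbit $D$ is a compact submanifold and $m_D$ has a smooth positive density. The
map $\pi_i$ is $H$-equivariant and $H$ is transitive on $D$, so $\pi_i$ has
constant rank. Its image has positive measure, so by Sard's theorem it is a
submersion. In suitable charts at $\bar y$ and $y_i$ it is therefore a coordinate
projection, and $\bar y$ is a density point of $\pi_i^{-1}(B_i)$ in $D$. Finitely
many sets with a common density point have an intersection of positive measure.
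\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThP}]
A constant member of a jointly intersective family is zero, and the corresponding
factor is $1_A$. We may thus assume that all $p_i$ are nonconstant.

For each $i$, choose an isomorphism $\iota_i$ from $(X,\mu,T_i)$ to a disjoint
union $(X_i,\mu_i,T_i)$ of maps (\ref{f-bun}). Choose a Borel set
$A_i\subseteq X_i$ with $\iota_i^{-1}A_i=A$ up to a null set. For a.e.\ $x\in X$,
the point $\iota_ix$ lies in a fibre $Y_i(x)$, on which $T_i$ acts as an ergodic
translation $a_i(x)$. Let $\lambda_x$ be the limit distribution of
$$
\bigl(a_1(x)^{p_1(n)}\iota_1x,\ \ldots,\ a_r(x)^{p_r(n)}\iota_rx\bigr)
$$
in the nilmanifold $Y_1(x)\times\ldots\times Y_r(x)$. It exists by (A), and we view
it as a measure on $X_1\times\ldots\times X_r$.

If the functions $f_i\colon X_i\to[0,1]$ are Borel and continuous on each fibre,
then
\begin{equation}\label{f-lim}
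\Clim_n\prod_{i=1}^rf_i\bigl(T_i^{p_i(n)}\iota_ix\bigr)
=\int f_1\otimes\ldots\otimes f_r\,d\lambda_x
\end{equation}
for a.e.\ $x$, and hence in $L^1(\mu)$. It follows that $\lambda_x$ depends
measurably on $x$. Taking all but one of the $f_i$ equal to $1$ shows that the
$i$th marginal of $\int\lambda_x\,d\mu(x)$ is $\mu_i$. Consequently, when $f_i$ is
replaced by another Borel function $f_i'$ with values in $[0,1]$, both the averages
on the left of (\ref{f-lim}) and the integral on the right change in $L^1(\mu)$ by
at most $\|f_i-f_i'\|_{L^1(\mu_i)}$. Fibrewise continuous functions are dense in
$L^1(\mu_i)$, so (\ref{f-lim}) holds in $L^1(\mu)$ for $f_i=1_{A_i}$. The limit in
the theorem is therefore $\lambda_x(A_1\times\ldots\times A_r)$.

By Lemma~\ref{P-ac}, the Lebesgue density theorem and Fubini's theorem, a.e.\
$x\in A$ has the following two properties for every $i$:
\begin{itemize}
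\item the $i$th marginal of $\lambda_x$ is absolutely continuous on $Y_i(x)$;
\item $\iota_ix$ is a density point of $A_i\cap Y_i(x)$.
\end{itemize}
(Both are Borel conditions on $\iota_ix$.) Fix such an $x$. By (A) and (B), we have
$\lambda_x\ge c\,m_D$ for some $c>0$ and some closed orbit $D$ of a connected group
passing through $(\iota_1x,\ldots,\iota_rx)$. The marginals of $m_D$ are then
absolutely continuous, and Lemma~\ref{P-dens} gives
$\lambda_x(A_1\times\ldots\times A_r)>0$.
\end{proof}

%=====================================================
\section{Poisson suspensions and an obstruction to multiple recurrence}
\label{S-Poi}

Poisson suspensions were used to build non-commuting counterexamples by Ryzhikov,
and Gaussian ones by Austin \cite{Au}. The mechanism below is different from
theirs, in that it requires no mixing.

Let $(Z,\nu)$ be a standard, $\sigma$-finite, non-atomic measure space. Let $X$ be
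the space of countable subsets of $Z$, and let $\mu$ be the law of the Poisson
process with intensity $\nu$. A measure preserving bijection $\tau$ of $Z$ induces
a transformation $x\mapsto\tau(x)$ of $(X,\mu)$, called its {\it suspension}. We
need the following standard facts (see \cite{LP}).

\smallskip\noindent
(P1) A set $Z_*$ of finite measure contains no point of $x$ with probability
$e^{-\nu(Z_*)}>0$.

\smallskip\noindent
(P2) The formula $I(f)(x)=\sum_{\zeta\in x}f(\zeta)-\int f\,d\nu$, defined for
$f\in L^1(\nu)\cap L^2(\nu)$, extends to a linear isometry
$I\colon L^2(\nu)\to L^2(\mu)$.

\smallskip\noindent
(P3) If $\nu$ is the product of a measure $\kappa$ and a probability measure $m$,
then the process is obtained from a Poisson process with intensity $\kappa$ by
giving its points independent marks with law $m$.

\smallskip
If $T$ is the suspension of $\tau$, then $I(f)\circ T=I(f\circ\tau)$. This is clear
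for $f\in L^1\cap L^2$, and extends to $L^2$ by continuity.

\begin{proposition}\label{P-crit}
Let $\tau_1,\ldots,\tau_r$ be measure preserving bijections of $(Z,\nu)$ with
suspensions $T_1,\ldots,T_r$. Let $f_1,\ldots,f_r\in L^2(\nu)$ be real, and put
$d_n=\sum_{j=1}^rf_j\circ\tau_j^n$. Assume that there are a set $Z_*$ of finite
measure and a number $\gamma>0$ such that every $d_n$ vanishes outside $Z_*$, and
$$
\Bigl|\int d_n\,d\nu-\int d_0\,d\nu\Bigr|\ge\gamma\qquad\hbox{for all } n\ne0 .
$$
Then there is a set $A$ with $\mu(A)>0$ and
$\mu(A\cap T_1^{-n}A\cap\ldots\cap T_r^{-n}A)=0$ for all $n\ne0$.
\end{proposition}

\begin{proof}
Let $F_j=I(f_j)$ and $E=\{x:x\cap Z_*=\emptyset\}$. The function $d_n$ is in $L^2$
and is supported on a set of finite measure, so it is integrable. By (P2), for
a.e.\ $x\in E$ and every $n$,
\begin{equation}\label{f-id}
\sum_{j=1}^rF_j(T_j^nx)=I(d_n)(x)=-\int d_n\,d\nu .
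\end{equation}
By (P1), $\mu(E)>0$. Cover $\R^r$ by countably many cubes of side $\gamma/(2r)$.
For one of these cubes, call it $Q$, the set
$A=\{x\in E:(F_1(x),\ldots,F_r(x))\in Q\}$ has positive measure.

If $x,T_1^nx,\ldots,T_r^nx$ all lie in $A$, then
$|F_j(T_j^nx)-F_j(x)|\le\gamma/(2r)$ for every $j$. The left-hand sides of
(\ref{f-id}) at times $n$ and $0$ then differ by at most $\gamma/2$. For $n\neq0$
the right-hand sides differ by at least $\gamma$, so the set of such $x$ is null.
\end{proof}

If the $f_j$ were integrable, $\int d_n\,d\nu$ would not depend on $n$. The
proposition is useful only for functions in $L^2\setminus L^1$.

We call $\tau$ a {\it twist map\/} if $(Z,\nu)$ is isomorphic to
$Z_1\sqcup(V\times\T^2)$ in such a way that the following hold. The set $Z_1$ has
finite measure and is fixed pointwise by $\tau$. The measure on $V\times\T^2$ is the
product of an infinite non-atomic measure on $V$ and the Haar measure. Finally,
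$\tau(v,\theta,t)=(v,\theta,t+\theta)$ on $V\times\T^2$.

\begin{lemma}\label{P-twist}
The suspension of a twist map is isomorphic to $W$.
\end{lemma}

\begin{proof}
Identify $V$ with $[0,\infty)$ carrying the Lebesgue measure. Almost surely, the
points of $x$ outside $Z_1$ can be listed as $(v_i,\theta_i,t_i)$, $i\in\N$, with
$v_1<v_2<\ldots$. Put $\omega=\bigl(x\cap Z_1,(v_i)_{i\in\N}\bigr)$. By (P3), the
variables $\theta_i$ and $t_i$ are independent, uniform on $\T$, and independent of
$\omega$. The law of $\omega$ is non-atomic, so its space is isomorphic to $[0,1]$.
The suspension fixes $\omega$ and every $\theta_i$, and it sends $t_i$ to
$t_i+\theta_i$.
\end{proof}

%=====================================================
\section{Two twist maps of an infinite measure space}
\label{S-Ex}

Write $e(t)=e^{2\pi it}$. Let $Z=\T\times(0,1]\times\T\times\T$, with coordinates
$(\theta,\rho,s,t)$ and measure
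$$
d\nu=\Bigl(1-\tfrac12\cos2\pi(2t-s)\Bigr)\,d\theta\,\frac{d\rho}{\rho^2}\,ds\,dt .
$$
The first map is
$$
\tau(\theta,\rho,s,t)=(\theta,\rho,s+2\theta,t+\theta).
$$
It fixes $\rho$ and $\eta=2t-s$. In the coordinates $((\rho,\eta),\theta,t)$ it is a
twist map with $Z_1=\emptyset$. Define
$$
u_1=\tfrac12\rho\,e(s),\qquad u_2=\rho\,e(t),\qquad u=u_1+u_2 .
$$
These functions are $O(\rho)$, so they belong to $L^2(\nu)$. They satisfy
\begin{equation}\label{f-tau}
u_1\circ\tau^n+u_2\circ\tau^{2n}=e(2n\theta)\,u .
\end{equation}

We want to cancel the right-hand side of (\ref{f-tau}) by means of a second map that
rotates $u$. Put $\delta=s-t$ and $w(\delta)=1+\frac12e(\delta)$. Then
$$
u=\rho\,e(t)\,w(\delta),\qquad \tfrac12\le|w|\le\tfrac32,\qquad 2t-s=t-\delta .
$$
Let $Z_0=\{|u|<\frac12\}$ and $Z_*=Z\setminus Z_0$. On $Z_*$ we have
$\rho\ge\frac13$, so $\nu(Z_*)<\infty$. The next two lemmas show that the
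distribution of $u$ is rotation invariant on $Z_0$, but not on $Z_*$.

\begin{lemma}\label{P-sig}
There is a twist map $\sigma$ of $(Z,\nu)$ that fixes $Z_*$ pointwise, preserves the
coordinate $\theta$, and satisfies $u\circ\sigma=e(2\theta)u$ on $Z_0$.
\end{lemma}

\begin{proof}
Write $u=R\,e(\phi)$, so that $R=\rho|w(\delta)|$ and
$e(\phi)=e(t)w(\delta)/|w(\delta)|$. Since $|w|\ge\frac12$, the inequality
$R<\frac12$ implies $\rho<1$. Hence $(\theta,R,\phi,\delta)$ are coordinates that
identify $Z_0$ with $\T\times(0,\frac12)\times\T\times\T$. We have
$ds\,dt=d\delta\,dt$, and for fixed $\delta$,
$$
dt=d\phi,\qquad\frac{d\rho}{\rho^2}=|w|\,\frac{dR}{R^2},\qquad
|w|\cos2\pi(t-\delta)=\Re\Bigl(e(\phi)\,\overline{w(\delta)e(\delta)}\Bigr).
$$
Therefore, on $Z_0$,
$$
d\nu=h(\phi,\delta)\,d\theta\,\frac{dR}{R^2}\,d\phi\,d\delta,\qquad
h(\phi,\delta)=|w(\delta)|-\tfrac12\Re\Bigl(e(\phi)\,\overline{w(\delta)e(\delta)}\Bigr).
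$$
The function $h$ is continuous and at least $\frac14$. The function
$w(\delta)e(\delta)=e(\delta)+\frac12e(2\delta)$ has integral zero. It follows that
$$
\int_\T h(\phi,\delta)\,d\delta=\int_\T|w(\delta)|\,d\delta=:c
$$
does not depend on $\phi$.

Represent $\delta$ by a number in $[0,1)$, and replace it by the coordinate
$v=c^{-1}\int_0^\delta h(\phi,\delta')\,d\delta'\in[0,1)$. Then
$d\nu=c\,d\theta\,R^{-2}dR\,d\phi\,dv$ on $Z_0$. Define
$$
\sigma(\theta,R,\phi,v)=(\theta,R,\phi+2\theta,v)\quad\hbox{on }Z_0,
$$
and let $\sigma$ be the identity on $Z_*$. This map preserves $\nu$ and multiplies
$u$ by $e(2\theta)$ on $Z_0$.

To see that $\sigma$ is a twist map, encode $\theta$ by the uniform variable
$2\theta\in\T$ together with an independent fair bit $\beta$. Then take $Z_1=Z_*$,
take $(R,v,\beta)$ as the coordinate in $V$, and take $(2\theta,\phi)$ as the
coordinates in $\T^2$.
\end{proof}

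\begin{lemma}\label{P-int}
The integral $\int_{Z_*}e(2n\theta)\,u\,d\nu$ equals $-\frac7{128}$ for $n=0$, and
equals $0$ for all other $n\in\Z$.
\end{lemma}

\begin{proof}
The set $Z_*$, the function $u$ and the density of $\nu$ do not depend on $\theta$.
This settles the case $n\neq0$.

For $n=0$, use the coordinates $(\rho,t,\delta)$. The set $Z_*$ is given by
$1/(2|w(\delta)|)\le\rho\le1$. Also,
$$
\int_{1/(2|w|)}^1\rho\,\frac{d\rho}{\rho^2}=\log(2|w|),\qquad
\int_\T e(t)\Bigl(1-\tfrac12\cos2\pi(t-\delta)\Bigr)dt=-\tfrac14e(\delta).
$$
Hence
$$
\int_{Z_*}u\,d\nu
=-\frac14\int_\T\Bigl(e(\delta)+\tfrac12e(2\delta)\Bigr)\log\bigl(2|w(\delta)|\bigr)\,d\delta .
$$
The constant $\log2$ contributes nothing. The power series of the logarithm gives
$$
\log|w(\delta)|=\Re\log\bigl(1+\tfrac12e(\delta)\bigr)
=\tfrac12\cos2\pi\delta-\tfrac18\cos4\pi\delta+\ldots .
$$
So the last integral equals $\frac14+\frac12\cdot(-\frac1{16})=\frac7{32}$.
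\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Let $T$ and $S$ be the suspensions of $\tau$ and $\sigma$. By Lemma~\ref{P-twist},
both are isomorphic to $W$. Put $u_3=-u\cdot1_{Z_0}$. By Lemma~\ref{P-sig},
$u_3\circ\sigma^n=e(2n\theta)u_3$. Together with (\ref{f-tau}), this gives
$$
u_1\circ\tau^n+u_2\circ\tau^{2n}+u_3\circ\sigma^n=e(2n\theta)\,u\cdot1_{Z_*}
\qquad\hbox{for all } n\in\Z .
$$
By Lemma~\ref{P-int}, the hypotheses of Proposition~\ref{P-crit} hold for
$(\tau_1,\tau_2,\tau_3)=(\tau,\tau^2,\sigma)$, $f_j=\Re u_j$ and
$\gamma=\frac7{128}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Write $p_j=c_jp$ for $j=1,2,3$, where $c_1,c_2,c_3$ are nonzero integers with no
common factor. The polynomial $p$ is an integer combination of $p_1,p_2,p_3$, so it
is integral.

For every integer $c\ne0$, the power $W^c$ is isomorphic to $W$. Indeed, encode each
$\theta_i$ by $c\theta_i$ and an independent digit, and absorb the digits into
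$\omega$. Thus $T$, $T^2$ and $S$ are all isomorphic to $W$, and each of them is the
$c$th power of a transformation isomorphic to $W$. Choose such transformations with
$T_1^{c_1}=T$, $T_2^{c_2}=T^2$ and $T_3^{c_3}=S$, and put $T_j=T$ for $j>3$. Now
apply Theorem~\ref{ThC} with $p(n)$ in place of $n$. The last assertion holds because
the zeros of $p_1$ form a set of Banach density zero.
\end{proof}

%=====================================================
\section{Concluding remarks}
\label{S-Misc}

\subsection{Inverse limits}

The proof of \cite[Lemma~2.1]{BLL} uses only that the $\sigma$-algebras involved are
invariant. It therefore applies to several transformations, provided that one
increasing generating sequence of $\sigma$-algebras is invariant under all of them.
So Theorem~\ref{Th} remains true for inverse limits of $r$-tuples of bundles of
nilsystems.

In Theorem~\ref{ThC}, each of $T$ and $S$ is an inverse limit of bundles, but it
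follows that the pair is not. One can see the difficulty on $Z$. The map $\tau$
preserves the sets $\{\rho>\eps\}$, and $\sigma$ preserves the sets $\{|u|>\eps\}$.
The constant in Lemma~\ref{P-int} is the integral of $u$ over the first of these
exhaustions, which is zero, subtracted from its integral over the second. It is a
relative of the logarithmic term that appears in the location parameter of
$1$-stable laws.

\subsection{Two moving points}

Our example has two transformations but three moving points. The following
observation shows that Proposition~\ref{P-crit} can never be applied with $r=2$.

\begin{proposition}
If $f,g\in L^2(\nu)$ are real and $f-g\in L^1(\nu)$, then $\int(f-g)\,d\nu$ is
determined by the distribution of $f$ and the distribution of $g$.
\end{proposition}

\begin{proof}
Let $\chi_\eps(t)={\rm sgn}(t)\max(|t|-\eps,0)$. Since $|\chi_\eps(t)|\le t^2/\eps$,
the functions $\chi_\eps(f)$ and $\chi_\eps(g)$ are integrable. Also
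$|\chi_\eps(f)-\chi_\eps(g)|\le|f-g|$. By dominated convergence,
$$
\int(f-g)\,d\nu=\lim_{\eps\to0}\Bigl(\int\chi_\eps(f)\,d\nu-\int\chi_\eps(g)\,d\nu\Bigr).
\eqno\qedhere
$$
\end{proof}

With $f=f_1\circ\tau_1^n$ and $g=-f_2\circ\tau_2^n$, we find that $\int d_n\,d\nu$
does not depend on $n$. Theorem~\ref{Th} gives a positive answer to Problem~1 of
\cite{FS} for bundles of nilsystems, and the general case remains open.

\subsection{Nilpotent conjecture}

Leibman \cite{L1} proved multiple recurrence along polynomials vanishing at $0$ for
all transformations that generate a nilpotent group. In particular, the group
generated by $T$ and $S$ in Theorem~\ref{ThC} is not nilpotent. We expect that for
nilpotent groups divisibility is again the only obstruction, with no assumption on
the structure of the individual transformations.

\begin{conjecture}
If $T_1,\ldots,T_r$ generate a nilpotent group and $p_1,\ldots,p_r$ are jointly
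intersective, then {\rm(\ref{f-rec})} holds for every set $A$ of positive measure.
\end{conjecture}

Theorem~\ref{Th} confirms this when the generators are bundles of nilsystems.
Corollary~\ref{Cor} shows that a proof cannot rest on the finite order of the
generators alone, and must use the relations between them.

%=====================================================
\end{document}
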